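\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{theorem}{section}

\title{Commuting Probabilities of Solvable Groups and Their Sylow Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the commuting probability of a finite solvable group is at most the product of the commuting probabilities of its Sylow subgroups, with equality only for nilpotent groups.
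This settles the solvable case of a problem of Pyber.
The proof also answers a question of Kazarin and Sangroniz on coprime factorizations for all $\pi$-separable groups.
\end{abstract}

\section{Introduction}
The commuting probability $P(G)$ of a finite group $G$ is the proportion of pairs $(g,h)\in G\times G$ that satisfy $gh=hg$.
Counting these pairs one conjugacy class at a time gives $P(G)=c(G)/\abs{G}$, where $c(G)$ is the class number.
Eberhard \cite{eberhard} and Browning \cite{browning} proved Joseph's conjectures \cite{joseph} on the values of $P$: they are well-ordered by $>$, and together with $0$ they form a closed set.
Both proofs rest on a structure theorem of Peter Neumann \cite{neumann}, which is informative only when $P(G)$ is bounded below.
Here we study a constraint on $P(G)$ that applies however small $P(G)$ is.

Write $G_p$ for a Sylow $p$-subgroup of $G$.
If $G$ is nilpotent, then $P(G)=\prod_pP(G_p)$.
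For the symmetric group $S_4$, the left side is $\frac{5}{24}$ and the right side is $\frac58$.
One expects that, among all groups with given Sylow subgroups, the nilpotent one is the most commutative.
This is the subject of Problems 14.74 and 14.44 of the Kourovka Notebook \cite{kourovka}, where the inequalities are stated in the equivalent language of class numbers.
\begin{problem}\label{prob}
Let $G$ be a finite group.
\begin{enumerate}
\item \emph{(Pyber)} Is $P(G)\leq\prod_pP(G_p)$?
\item \emph{(Kazarin, Sangroniz)} If $G=HK$ for subgroups $H$ and $K$ of coprime orders, is $P(G)\leq P(H)P(K)$?
\end{enumerate}
\end{problem}
Coprimality is needed in the second question.
The dihedral group of order $60$ has $18$ classes, and it is a product of dihedral groups of orders $6$ and $10$, which have $3$ and $4$ classes (compare Problem 11.43 in the archive of \cite{kourovka}).

Gallagher \cite{gallagher} proved that $P(G)\leq P(U)$ for every subgroup $U$, and that $P(G)\leq P(N)P(G/N)$ for every normal subgroup $N$.
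This answers the second question when $H$ is abelian or normal, and the first when $G$ has a Sylow tower or at most one nonabelian Sylow subgroup.
However, these inequalities do not suffice once a Sylow subgroup is spread over several terms of a normal series, because its commuting probability can be far smaller than the product over its pieces.
Many further upper bounds for $P(G)$ are given by Guralnick and Robinson \cite{gr}.
Liebeck and Pyber \cite{lp} bounded $c(G)$ by a fixed power of the order of a largest nilpotent subgroup, and Tertooy \cite{tertooy} recently showed that the first power does not suffice.
We know of no earlier answer to either question in Problem \ref{prob} for solvable groups, even for groups of order $p^aq^b$.

Let $\pi$ be a set of primes.
A finite group is \emph{$\pi$-separable} if it has a normal series in which each factor is a $\pi$-group or a $\pi'$-group.
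Such a group has Hall $\pi$- and $\pi'$-subgroups, and solvable groups are $\pi$-separable for every $\pi$.
Our main theorem is the following.
\begin{theorem}\label{thm:main}
Let $G$ be a finite $\pi$-separable group with Hall $\pi$-subgroup $H$ and Hall $\pi'$-subgroup $K$.
Then
\[P(G)\leq P(H)P(K),\]
with equality if and only if $G=H\times K$.
\end{theorem}
Splitting off one prime at a time answers both questions for solvable groups.
\begin{corollary}\label{cor:solvable}
If $G$ is a finite solvable group, then $P(G)\leq\prod_pP(G_p)$, with equality if and only if $G$ is nilpotent.
\end{corollary}
Equivalently, a solvable group has at most as many conjugacy classes as the direct product of its Sylow subgroups.

The inequality of Theorem \ref{thm:main} is proved in Section 4, as a special case of an inequality for numbers of orbits that is better suited to induction.
The inductive step uses Lemma \ref{lem:linearization} from Section 3, which makes a normal subgroup act trivially on a set without decreasing any fixed point count.
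Section 5 treats equality and sharpness.
We do not settle Problem \ref{prob} for arbitrary finite groups.
Section 5 also records what our results give for such groups, and shows that the orbit inequality can fail for them.

The orbit inequality has several other consequences.
In the next statement, groups act on homomorphisms by conjugation.
\begin{theorem}\label{thm:submain}
Let $G$, $H$, and $K$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $\Lambda$ is a finitely generated nilpotent group, then
\[\abs{\Hom(\Lambda,G)/G}\leq\abs{\Hom(\Lambda,H)/H}\,\abs{\Hom(\Lambda,K)/K}.\]
\item If $P_n$ denotes the probability that $n\geq2$ random elements commute pairwise, then $P_n(G)\leq P_n(H)P_n(K)$.
\item The number of conjugacy classes of cyclic subgroups of $G$ is at most the product of the corresponding numbers for $H$ and $K$.
The same holds for abelian subgroups and for nilpotent subgroups.
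\item If $A,B\leq G$, then $\abs{A\backslash G/B}\leq\abs{H\backslash G/A}\,\abs{K\backslash G/B}$.
\end{enumerate}
\end{theorem}

\section{Properties of Coprime Actions}
Apart from $\Lambda$, all groups are finite, and they act on the left on finite sets.
For a $G$-set $X$, we write $X/G$ for the set of orbits and $X^S$ for the set of points fixed by $S\leq G$.
We use the orbit-counting formula
\begin{equation}\label{eq:burnside}
\abs{X/G}=\frac{1}{\abs{G}}\sum_{g\in G}\abs{X^{\langle g\rangle}}.
\end{equation}
If $U\leq G$ and $Z$ is a $U$-set, then the induced $G$-set $G\times_UZ$ satisfies
\begin{equation}\label{eq:induced}
\abs{(G\times_UZ)^S}=\sum_{\substack{gU\in G/U\\g^{-1}Sg\leq U}}\big\lvert Z^{g^{-1}Sg}\big\rvert.
\end{equation}

We need two classical results from Chapter 3 of \cite{isaacs}.
They are stated there under the assumption that one of two groups of coprime orders is solvable.
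This always holds by the Feit--Thompson theorem \cite{ft}, which is therefore not needed for Corollary \ref{cor:solvable}.
\begin{theorem}[Schur--Zassenhaus]\label{thm:sz}
Let $N$ be a normal $\pi$-subgroup of a group $E$ such that $E/N$ is a $\pi'$-group.
Then $N$ has a complement in $E$, and any two complements are conjugate by an element of $N$.
\end{theorem}
\begin{theorem}[Glauberman]\label{thm:glauberman}
Let $N$ be a normal $\pi$-subgroup of $G$, and let $V\leq G$ be a $\pi'$-subgroup.
Suppose that $NV$ acts on a nonempty set $\Omega$ and that $N$ is transitive.
Then $\Omega^V$ is nonempty, and $C_N(V)$ is transitive on $\Omega^V$.
\end{theorem}
The next lemma collects standard consequences.
Bars denote images in $\ol G=G/N$.
\begin{lemma}\label{lem:coprime}
Let $N$ be a normal $\pi$-subgroup of $G$, and let $V\leq G$ be a $\pi'$-subgroup.
\begin{enumerate}
\item Taking images gives a bijection between the conjugacy classes of $\pi'$-subgroups of $G$ and those of $\ol G$.
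\item The map $N_G(V)\to N_{\ol G}(\ol V)$ is surjective with kernel $C_N(V)$.
\item If $V$ fixes every conjugacy class of $N$, then $V$ centralizes $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, apply Theorem \ref{thm:sz} to the preimage of a $\pi'$-subgroup of $\ol G$.

For the second, suppose that $\ol g$ normalizes $\ol V$.
Then $gVg^{-1}$ is a complement to $N$ in $NV$, so it equals $nVn^{-1}$ for some $n\in N$, and $n^{-1}g\in N_G(V)$ maps to $\ol g$.
If $n\in N$ normalizes $V$, then $[n,V]\leq N\cap V=1$, which identifies the kernel.

For the third, Theorem \ref{thm:glauberman} shows that $C_N(V)$ meets every conjugacy class of $N$.
A finite group is not a union of conjugates of a proper subgroup, so $C_N(V)=N$.
\end{proof}

\section{A Linearization Result}
It is well known that a group of affine transformations of a finite vector space has at most as many fixed points as its linear part.
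Indeed, the first fixed set is either empty or a coset of the second.
Passing to the linear part therefore makes the translations act trivially and decreases no fixed point count.
The following lemma gives a substitute for this operation when the translations are replaced by an arbitrary normal subgroup, acting in an arbitrary way.
\begin{lemma}\label{lem:linearization}
Let $N$ be a normal $\pi$-subgroup of $G$, and let $Y$ be a $G$-set.
Then there is a $G$-set $\wt Y$ on which $N$ acts trivially, such that
\[\abs{Y^S}\leq\big\lvert\wt Y^S\big\rvert\quad\text{for every }S\leq G,\]
with equality whenever $S$ is a $\pi'$-subgroup.
\end{lemma}
In particular, taking $S=1$ gives $\lvert\wt Y\rvert=\abs{Y}$.
\begin{proof}
We use induction on $\abs{N}$, for all $G$ and $Y$ at once.
Fixed point counts are additive over orbits, so we may assume that $Y=G/T$.
If $N\leq T$, then $N$ acts trivially on $Y$, and we can take $\wt Y=Y$.

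Otherwise, $N\cap T$ is a normal $\pi$-subgroup of $T$ of order less than $\abs{N}$.
Let $U=NT$ and $Z=U/T$, and note that $N$ is transitive on $Z$.
Regard $Z$ as a $T$-set, and apply the inductive hypothesis to $N\cap T\trianglelefteq T$.
This gives a $T$-set $\wt Z$ on which $N\cap T$ acts trivially, such that
\begin{equation}\label{eq:Z}
\abs{Z^S}\leq\big\lvert\wt Z^S\big\rvert,\quad\text{with equality if $S$ is a $\pi'$-subgroup,}
\end{equation}
for every $S\leq T$.
Since $U/N\cong T/(N\cap T)$, the action of $T$ on $\wt Z$ extends to an action of $U$ in which $N$ acts trivially.

We claim that (\ref{eq:Z}) holds for every $S\leq U$.
If $Z^S$ is empty, then the inequality is trivial, and $S$ is not a $\pi'$-subgroup by Theorem \ref{thm:glauberman}.
If $Z^S$ is nonempty, then $S$ fixes a coset $nT$ with $n\in N$, so $n^{-1}Sn\leq T$.
Conjugate subgroups of $U$ have the same number of fixed points on any $U$-set.
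Hence (\ref{eq:Z}) for $S$ follows from (\ref{eq:Z}) for $n^{-1}Sn$, which proves the claim.

Now let $\wt Y=G\times_U\wt Z$.
The subgroup $N$ acts trivially on $\wt Y$, because it is normal in $G$, lies in $U$, and acts trivially on $\wt Z$.
Since $Y=G\times_UZ$, the lemma follows by applying (\ref{eq:Z}) to each term of (\ref{eq:induced}).
\end{proof}

\section{Proof of Main Theorem}
A \emph{$\pi$-labeled $G$-set} is a $G$-set $X$ together with a $\pi$-subgroup $L_x\leq G$ for each $x\in X$, such that $L_{gx}=gL_xg^{-1}$ for all $g\in G$.
We call $L_x$ the label of $x$.
This is a variant of the crossed $G$-sets of Freyd and Yetter \cite{fy}, whose labels are elements.
For subgroups $V,H\leq G$, let
\[X_V=\{x\in X:L_x=V\}\qquad\text{and}\qquad X_{\leq H}=\{x\in X:L_x\leq H\}.\]
Then $N_G(V)$ acts on $X_V$, and $H$ acts on $X_{\leq H}$.
If $X$ is $\pi$-labeled and $Y$ is $\pi'$-labeled, then $G$ acts diagonally on
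\[X*Y=\{(x,y)\in X\times Y:L_x\text{ fixes }y\text{ and }L_y\text{ fixes }x\}.\]
The upper bounds of the introduction all come from the following inequality.
\begin{theorem}\label{thm:key}
Let $G$ be a $\pi$-separable group with Hall $\pi$-subgroup $H$ and Hall $\pi'$-subgroup $K$.
If $X$ is a $\pi$-labeled $G$-set and $Y$ is a $\pi'$-labeled $G$-set, then
\[\abs{(X*Y)/G}\leq\abs{X_{\leq H}/H}\,\abs{Y_{\leq K}/K}.\]
\end{theorem}
\begin{proof}[Proof that Theorem \ref{thm:key} implies the inequality of Theorem \ref{thm:main}]
Let $X$ be the set of $\pi$-elements of $G$ and $Y$ the set of $\pi'$-elements.
Let $G$ act by conjugation, and label each element by the subgroup that it generates.
Then $X*Y$ is the set of commuting pairs in $X\times Y$.
Every element of $G$ is the product of exactly one such pair, so $\abs{(X*Y)/G}=c(G)$.
Also $X_{\leq H}=H$ and $Y_{\leq K}=K$.
Thus $c(G)\leq c(H)c(K)$, and we divide by $\abs{G}=\abs{H}\abs{K}$.
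\end{proof}
\begin{proof}[Proof that Theorem \ref{thm:key} implies Theorem \ref{thm:submain}]
For the first statement, let $X$ and $Y$ consist of the homomorphisms $\Lambda\to G$ whose images are $\pi$-groups and $\pi'$-groups respectively, labeled by their images.
A pair lies in $X*Y$ exactly when the two images commute elementwise.
A finite nilpotent group is the direct product of its Hall $\pi$- and $\pi'$-subgroups, so pointwise multiplication identifies $X*Y$ with $\Hom(\Lambda,G)$.
Moreover, $X_{\leq H}=\Hom(\Lambda,H)$ and $Y_{\leq K}=\Hom(\Lambda,K)$.

The second statement is the case $\Lambda=\Z^{n-1}$, since (\ref{eq:burnside}) gives $P_n(G)=\abs{\Hom(\Z^{n-1},G)/G}/\abs{G}^{n-1}$.

For the third, let $X$ and $Y$ be the sets of cyclic $\pi$-subgroups and cyclic $\pi'$-subgroups, each labeled by itself.
Subgroups of coprime orders that normalize each other commute elementwise, so $X*Y$ is identified with the set of cyclic subgroups of $G$.
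The abelian and nilpotent cases are the same.

For the fourth, take $X=G/A$ and $Y=G/B$ with trivial labels.
\end{proof}
We now prove Theorem \ref{thm:key}.
Keep its notation, let $N$ be a normal $\pi$-subgroup of $G$, and use bars for images in $\ol G=G/N$.
Then $N\leq H$, the map $K\to\ol K$ is an isomorphism, and $\ol H$ and $\ol K$ are Hall subgroups of $\ol G$.
We will construct labeled $\ol G$-sets for which the right side of Theorem \ref{thm:key} is unchanged and the left side is at least as large.

\subsection{Passing to a Quotient}
Let $\ol X=X/N$, and give the orbit $Nx$ the label $\ol{L_x}$.
This does not depend on the representative $x$, and it makes $\ol X$ a $\pi$-labeled $\ol G$-set.

The set $Y$ is treated differently.
Let $V_1,\ldots,V_m$ represent the conjugacy classes of $\pi'$-subgroups of $G$, and let
\[A_i=N_G(V_i),\qquad N_i=N\cap A_i,\qquad Y_i=Y_{V_i}.\]
By Lemma \ref{lem:coprime}, the subgroups $\ol{V_i}$ represent the conjugacy classes of $\pi'$-subgroups of $\ol G$, we have $N_i=C_N(V_i)$, and $\ol{A_i}\cong A_i/N_i$ is the normalizer of $\ol{V_i}$ in $\ol G$.
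Apply Lemma \ref{lem:linearization} to the $A_i$-set $Y_i$ and the normal subgroup $N_i$.
The resulting set $\wt{Y_i}$ is an $\ol{A_i}$-set.
Define
\[\ol Y=\bigsqcup_{i=1}^m\ol G\times_{\ol{A_i}}\wt{Y_i},\]
and give the point represented by $(g,y)\in\ol G\times\wt{Y_i}$ the label $g\ol{V_i}g^{-1}$.
Then $\ol Y$ is a $\pi'$-labeled $\ol G$-set, and its points with label $\ol{V_i}$ form a copy of $\wt{Y_i}$.

For every $\pi'$-subgroup $V\leq G$ and every $S\leq N_G(V)$, we have
\begin{equation}\label{eq:compare}
\abs{(Y_V)^S}\leq\big\lvert(\ol Y_{\ol V})^{\ol S}\big\rvert,\quad\text{with equality if $S$ is a $\pi'$-subgroup.}
\end{equation}
For $V=V_i$ this is Lemma \ref{lem:linearization}, and the general case follows by conjugating $V$ and $S$ simultaneously.
\begin{lemma}\label{lem:right}
We have $\lvert\ol X_{\leq\ol H}/\ol H\rvert=\abs{X_{\leq H}/H}$ and $\lvert\ol Y_{\leq\ol K}/\ol K\rvert=\abs{Y_{\leq K}/K}$.
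\end{lemma}
\begin{proof}
Since $N\leq H$, we have $L_x\leq H$ if and only if $\ol{L_x}\leq\ol H$.
Thus $\ol X_{\leq\ol H}=X_{\leq H}/N$, which gives the first equality.

An element that fixes a point of $Y$ normalizes its label.
So (\ref{eq:burnside}) gives
\[\abs{Y_{\leq K}/K}=\frac{1}{\abs{K}}\sum_{V\leq K}\ \sum_{g\in N_K(V)}\big\lvert(Y_V)^{\langle g\rangle}\big\rvert,\]
and there is a similar formula for $\ol Y$ and $\ol K$.
The isomorphism $K\to\ol K$ matches up the terms of the two sums.
Matching terms are equal by (\ref{eq:compare}), because each $\langle g\rangle$ is a $\pi'$-subgroup.
\end{proof}

\subsection{Applying Linearization}
A \emph{base point} of a labeled $G$-set is a point that is fixed by $G$ and has trivial label.
The second assertion of the next lemma will be used only in Section 5.
\begin{lemma}\label{lem:left}
We have
\[\abs{(X*Y)/G}\leq\big\lvert(\ol X*\ol Y)/\ol G\big\rvert.\]
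If equality holds and $X$ has a base point, then $N$ fixes every point of $Y$ that has trivial label.
\end{lemma}
\begin{proof}
Let $Z_i$ be the set of pairs $(x,y)\in X*Y$ for which $y$ has label $V_i$.
Let $\ol Z_i$ be the set of pairs in $\ol X*\ol Y$ whose second coordinate has label $\ol{V_i}$.
Sorting orbits by the conjugacy class of this label gives
\begin{equation}\label{eq:sort}
\abs{(X*Y)/G}=\sum_{i=1}^m\abs{Z_i/A_i}\qquad\text{and}\qquad\big\lvert(\ol X*\ol Y)/\ol G\big\rvert=\sum_{i=1}^m\big\lvert\ol Z_i/\ol{A_i}\big\rvert.
\end{equation}
Fix $i$, and consider the $A_i$-set $X_i=\{x\in X^{V_i}:L_x\leq A_i\}$.
If $(x,y)\in Z_i$, then $L_x$ fixes $y$ and so normalizes $V_i$.
Therefore
\[Z_i=\{(x,y)\in X_i\times Y_i:L_x\text{ fixes }y\}.\]
We compare both $Z_i$ and $\ol Z_i$ with the $A_i$-set
\[\wt Z_i=\{(x,y)\in X_i\times\wt{Y_i}:L_x\text{ fixes }y\}.\]
First, (\ref{eq:burnside}) and Lemma \ref{lem:linearization} give
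\begin{equation}\label{eq:termwise}
\abs{Z_i/A_i}=\frac{1}{\abs{A_i}}\sum_{g\in A_i}\ \sum_{x\in X_i^{\langle g\rangle}}\big\lvert Y_i^{\langle L_x,g\rangle}\big\rvert\leq\frac{1}{\abs{A_i}}\sum_{g\in A_i}\ \sum_{x\in X_i^{\langle g\rangle}}\big\lvert\wt{Y_i}^{\langle L_x,g\rangle}\big\rvert=\big\lvert\wt Z_i/A_i\big\rvert.
\end{equation}

Next, $(x,y)\mapsto(Nx,y)$ is an $A_i$-equivariant map $\wt Z_i\to\ol Z_i$.
We claim that it is injective on orbits.
Suppose that the images of $(x,y)$ and $(x',y')$ lie in one $\ol{A_i}$-orbit.
After moving $(x,y)$ by an element of $A_i$, we may assume that $Nx=Nx'$ and $y=y'$.
The group $NV_i$ acts on the orbit $Nx$, and $V_i$ fixes both $x$ and $x'$.
By Theorem \ref{thm:glauberman}, there is an element $n\in C_N(V_i)=N_i$ with $nx=x'$.
Since $N_i$ acts trivially on $\wt{Y_i}$, we get $n(x,y)=(x',y')$, which proves the claim.
Hence $\lvert\wt Z_i/A_i\rvert\leq\lvert\ol Z_i/\ol{A_i}\rvert$.
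Together with (\ref{eq:sort}) and (\ref{eq:termwise}), this proves the inequality.

If equality holds, then corresponding terms of (\ref{eq:termwise}) are equal for every $i$.
Take the index $i$ with $V_i=1$, so that $A_i=G$, $N_i=N$, and $X_i=X$.
If $x$ is a base point of $X$ and $g\in N$, then the terms indexed by $g$ and $x$ give
\[\big\lvert Y_i^{\langle g\rangle}\big\rvert=\big\lvert\wt{Y_i}^{\langle g\rangle}\big\rvert=\big\lvert\wt{Y_i}\big\rvert=\abs{Y_i}.\]
Thus $g$ fixes every point of $Y_i$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:key}]
We use induction on $\abs{G}$, for all $\pi$ at once.
If $G=1$, then both sides equal $\abs{X}\abs{Y}$.
Otherwise, $G$ has a nontrivial normal subgroup $N$ that is a $\pi$-group or a $\pi'$-group.
The statement is unchanged when $(\pi,H,X)$ and $(\pi',K,Y)$ are interchanged, so we may assume that $N$ is a $\pi$-group.
Lemma \ref{lem:left}, the inductive hypothesis, and Lemma \ref{lem:right} then give
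\[\abs{(X*Y)/G}\leq\big\lvert(\ol X*\ol Y)/\ol G\big\rvert\leq\big\lvert\ol X_{\leq\ol H}/\ol H\big\rvert\,\big\lvert\ol Y_{\leq\ol K}/\ol K\big\rvert=\abs{X_{\leq H}/H}\,\abs{Y_{\leq K}/K}.\qedhere\]
\end{proof}

\section{Equality and Sharpness}
We first finish the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:solvable}.
As usual, $O_\pi(G)$ denotes the largest normal $\pi$-subgroup of $G$.
\begin{proof}[Proof of the equality statement in Theorem \ref{thm:main}]
If $G=H\times K$, then $P(G)=P(H)P(K)$.
Conversely, suppose that $c(G)=c(H)c(K)$.
Let $N=O_\pi(G)$, let $M/N=O_{\pi'}(G/N)$, and let $D=O_\pi(G)\times O_{\pi'}(G)$.
We will show that $M\leq D$.

Let $X$ and $Y$ be the labeled sets of $\pi$-elements and $\pi'$-elements of $G$, and form $\ol X$ and $\ol Y$ with respect to $N$.
The points of $\ol X$ with trivial label are the conjugacy classes of $N$.
The identity is a base point of $Y$, so (\ref{eq:compare}) with $V=1$ and $S=G$ shows that $\ol Y$ has a base point.

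Now repeat the construction for the normal subgroup $M/N$ of $\ol G$, with the roles of $\pi$ and $\pi'$ interchanged.
This gives labeled $G/M$-sets $X'$ and $Y'$.
Applying Lemmas \ref{lem:right} and \ref{lem:left} twice, and Theorem \ref{thm:key} once, we find that
\[c(G)=\abs{(X*Y)/G}\leq\big\lvert(\ol X*\ol Y)/\ol G\big\rvert\leq\abs{(X'*Y')/(G/M)}\leq c(H)c(K).\]
All three inequalities must be equalities.
Since $\ol Y$ has a base point, the second assertion of Lemma \ref{lem:left} shows that $M$ fixes every conjugacy class of $N$.
Let $W$ be a complement to $N$ in $M$.
Then $W$ centralizes $N$ by Lemma \ref{lem:coprime}, so $M=N\times W$.
It follows that $W$ is characteristic in $M$, so $W\leq O_{\pi'}(G)$ and $M\leq D$.

If $E/D$ is a normal $\pi'$-subgroup of $G/D$, then $E/N$ is a normal $\pi'$-subgroup of $G/N$, so $E\leq M\leq D$.
Thus $O_{\pi'}(G/D)=1$.
By symmetry, $O_\pi(G/D)=1$ as well.
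Since $G/D$ is $\pi$-separable, we conclude that $G=D=H\times K$.
\end{proof}
\begin{proof}[Proof of Corollary \ref{cor:solvable}]
We may assume that $G\neq1$.
Let $p$ divide $\abs{G}$, and let $K$ be a Hall $p'$-subgroup.
Theorem \ref{thm:main} and induction on $\abs{G}$ give
\[P(G)\leq P(G_p)P(K)\leq P(G_p)\prod_{q\neq p}P(G_q).\]
Equality holds throughout exactly when $G=G_p\times K$ and $K$ is nilpotent.
\end{proof}
Eberhard \cite{eberhard} proved that every commuting probability $t$ has an interval $(t-\delta,t)$ below it that contains no commuting probability.
Since $t=\prod_pP(G_p)$ is the commuting probability of $\prod_pG_p$, every solvable group that is not nilpotent satisfies $P(G)\leq t-\delta$, where $\delta>0$ depends only on $t$.
However, there is no uniform gap, even in the presence of a complicated quotient.
\begin{proposition}\label{prop:sharp}
Let $Q$ be a finite group whose order is divisible by at least two primes.
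Then there are groups $E_1,E_2,\ldots$ that are not nilpotent, each an extension of an abelian group by $Q$, such that
\[\frac{P(E_m)}{\prod_pP((E_m)_p)}\to1\quad\text{as }m\to\infty.\]
\end{proposition}
\begin{proof}
Suppose that a group $R$ acts faithfully on an abelian group $A$.
Each element of $A^m\rtimes R$ outside $A^m$ has a centralizer of index at least $2^m$.
Hence
\begin{equation}\label{eq:semidirect}
\abs{R}^{-2}\leq P(A^m\rtimes R)\leq\abs{R}^{-2}+2^{1-m}.
\end{equation}
Now let $A$ be the product of the regular modules $\F_p[Q]$ over the primes $p$ dividing $\abs{Q}$, and let $E_m=A^m\rtimes Q$.
This group is not nilpotent, since $Q_q$ acts nontrivially on $\F_p[Q]$ for distinct prime divisors $p$ and $q$ of $\abs{Q}$.
A Sylow $p$-subgroup of $E_m$ is $\F_p[Q]^m\rtimes Q_p$.
By (\ref{eq:semidirect}), the numerator tends to $\abs{Q}^{-2}$ and the denominator tends to $\prod_p\abs{Q_p}^{-2}=\abs{Q}^{-2}$.
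\end{proof}
We end with what our results say about groups that are not solvable.
\begin{corollary}
Let $G$ be a finite group, and let $\sigma$ be the set of primes that divide the order of some nonabelian composition factor of $G$.
Then $G$ has a Hall $\sigma$-subgroup $H$, and
\[P(G)\leq P(H)\prod_{p\notin\sigma}P(G_p).\]
In particular, $P(G)\leq\prod_pP(G_p)$ whenever $G_p$ is nonabelian for at most one prime $p\in\sigma$.
\end{corollary}
\begin{proof}
Each chief factor of $G$ is a $\sigma$-group or an abelian $\sigma'$-group.
Thus $G$ is $\sigma$-separable and its Hall $\sigma'$-subgroups are solvable, so the inequality follows from Theorem \ref{thm:main} and Corollary \ref{cor:solvable}.
For the last statement, Gallagher's inequality gives $P(H)\leq P(G_p)$ for each $p\in\sigma$.
\end{proof}
Finally, Theorem \ref{thm:key} needs $\pi$-separability and not just the existence of Hall subgroups.
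Let $G=\PSL_2(11)$ and $\pi=\{2,3\}$.
Then $G$ has a Hall $\pi'$-subgroup $K$ of order $55$, a Hall $\pi$-subgroup $H\cong A_4$, and a dihedral Hall $\pi$-subgroup $T$ of order $12$.
Let $X$ be the labeled set of $\pi$-elements, and let $Y=G/T$ with trivial labels.
Since $K$ is transitive on $Y$, we have
\[\abs{(X*Y)/G}=c(T)=6>4=c(H)=\abs{X_{\leq H}/H}\,\abs{Y_{\leq K}/K}.\]
This is not a counterexample to Problem \ref{prob}, since $c(G)=8$ and $c(H)c(K)=28$.
It does show that the remaining cases of the second question cannot be reached by proving Theorem \ref{thm:key} for more groups alone.

\end{document}
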